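\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\rk{\operatorname{rk}}
\newcommand\M{\mathfrak M}
\newcommand\Z{\mathfrak Z}
\newcommand\C{\mathbb C}
\newcommand\LL{\mathbb L}
\newcommand\BB{\mathcal B}
\newcommand\B{\mathrm B}
\newcommand\ii{\mathrm i}
\newcommand\jj{\mathrm j}
\newcommand\slk{\mathfrak{sl}(k)}
\newcommand\DY{\widehat{DY(\mathfrak{sl}(k))}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\title[Quiver varieties and Vertex Operators]{Quiver varieties and Yangian Vertex Operators:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short geometric proof of Zinn-Justin's formula, which expresses the multidegrees of type A tensor product quiver varieties as correlators of level 1 vertex operators of the Yangian double. The proof treats all fundamental weights at once and uses neither $R$-matrices nor fusion.
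\end{abstract}

\maketitle

\section{Introduction}
Many polynomials that occur in rational quantum integrable systems are classes in equivariant cohomology. The multidegrees of orbital varieties are a basic example: they form a vector which satisfies an exchange relation and, for suitable orbits, the level 1 quantum Knizhnik--Zamolodchikov equation \cite{DFZJ,RTVZ}. Zinn-Justin \cite[Thm.~1]{ZJ} expressed this vector, and its analogue for any tensor product quiver variety of type A, as a correlator of Vertex Operators (VOs) of the centrally extended Yangian double.

His argument, which is presented as a sketch and is the only one we know, is indirect. For orbital varieties it combines the exchange relation of \cite{RTVZ}, the exchange relation of the VOs, and the evaluation of one entry of each side. The general case is reached by fusion. This requires the transversality of the Mirkovi\'c--Vybornov slice to orbital varieties, and a comparison of bases that is left out. He also points out that a geometric proof is missing.

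This note supplies such a proof, and needs none of those steps. All the relevant cycles are built from a point by two operations. Adding a line to the framing replaces a cycle with a vector bundle over it, and the inverse Euler class of this bundle gives the highest component of a VO. Adding a dimension at a vertex replaces a cycle with a zero locus in a projective bundle, and the pushforward formula gives a Chevalley generator acting on Fock space. The theorem follows by induction. The same induction computes the scalar prefactor, and the integrals of all tautological classes.

The tools are borrowed. The two operations are Nakajima's \cite{N1,N2}. Residue formulae for Hecke correspondences, viewed as virtual projective bundles, are a technique of Negu\c t \cite{Ne}; for sheaves on surfaces they are turned into Fock space operators in \cite{MMSV}. The method of finding the highest component of a VO from partial knowledge of the coproduct is taken from \cite{KLP,Io}. Other links between VOs and quiver varieties, through weight functions or quasimaps, appear in \cite{Ko,AFO}. Our contribution is to match the two constructions operation by operation.

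Section~\ref{sec:quiv} recalls the geometric side of the formula. Section~\ref{sec:VO} introduces the VOs, then states and proves the theorem. Appendix~\ref{app:ex} works out an example. One convention, implicit in \cite{ZJ}, must be made explicit: the state $\ket{L_\lambda}$ sits at the point at infinity of the spectral line. If it is put at the origin the formula is false, see sect.~\ref{sec:conv}.

\section{Quiver varieties}\label{sec:quiv}
This section contains only definitions and standard facts, for which we refer to \cite{N1,N2}.

\subsection{Definition}
Fix $k\ge2$. Indices $a,b$ run over $1,\ldots,k-1$, terms with index $0$ or $k$ are omitted, and $\delta_a$ is the $a$th unit vector. Let $V=\bigoplus V_a$ and $W=\bigoplus W_a$ have dimension vectors $v$ and $w$. Given linear maps $\B_{a\pm1,a}:V_a\to V_{a\pm1}$, $\ii_a:W_a\to V_a$ and $\jj_a:V_a\to W_a$, form
\begin{gather*}
V_a\xrightarrow{\ \sigma_a\ }U_a:=V_{a-1}\oplus V_{a+1}\oplus W_a\xrightarrow{\ \tau_a\ }V_a,\\
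\sigma_a=(\B_{a-1,a},\B_{a+1,a},\jj_a),\qquad \tau_a=\B_{a,a-1}-\B_{a,a+1}+\ii_a .
\end{gather*}
We call $(\B,\ii,\jj)$ a \emph{representation} if the moment map $(\tau_a\sigma_a)_a$ vanishes. It is \emph{stable} if $\ker\jj$ contains no nonzero graded $\B$-invariant subspace.

Let $\M_0(v,w)$ be the affine quotient of the set of representations by $\prod GL(V_a)$, and $\M(v,w)$ the quotient of the set of stable ones, on which the action is free. There is a projective morphism $p:\M\to\M_0$. In terms of the $SL(k)$ weights
\[
\mu=\sum_a w_a\omega_a,\qquad \lambda=\lambda(v,w)=\mu-\sum_a v_a\alpha_a,
\]
the variety $\M$ is smooth of dimension $2d=(\mu,\mu)-(\lambda,\lambda)$, or empty. We do not assume $\lambda$ dominant unless we say so.

\subsection{Tensor product quiver varieties}\label{sec:tp}
Fix a sequence $m=(m_1,\ldots,m_N)$ and a decomposition of $W$ into lines $\ell_i\subset W_{m_i}$. The torus $T=(\C^\times)^N$ scales these lines, with weights $z_1,\ldots,z_N$. A further $\C^\times$ scales all the maps $\B,\ii,\jj$. We call its standard character $q$, with weight $\hbar/2$. We use the same letters for $V_a,W_a,U_a$ and for the corresponding equivariant bundles on $\M$. Thus $\sigma_a:q^{-1}V_a\to U_a$ and $\tau_a:U_a\to qV_a$ are equivariant, and $\sigma_a$ is injective on each fibre by stability.

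Let $\Z_0\subset\M_0$ be the set of points which $\operatorname{diag}(t^{-1},\ldots,t^{-N})$ sends to $0$ as $t\to0$. Equivalently, all products $\jj\B\cdots\B\ii$ are strictly upper triangular and the traces of $\B$ along cycles vanish. Put $\Z=p^{-1}(\Z_0)$.

The fixed points of $\M$ are direct sums of representations framed by the single lines $\ell_i$. They are labelled by the sequences $(\nu_1,\ldots,\nu_N)$ with sum $\lambda$, where $\nu_i$ is a weight of the fundamental representation $L_{\omega_{m_i}}$. The components of $\Z$ are the closures of their attracting cells, and have dimension $d$. If $\lambda$ is a dominant weight of $L_\mu$, then $p$ is a resolution and the components $\Z_{0,\alpha}$ of $\Z_0$ also have dimension $d$.

\subsection{Multidegrees}
For an invariant cycle $c$ on $\M$ or $\M_0$ and an equivariant class $\xi$, define $\int_c\xi\in\C(z_1,\ldots,z_N,\hbar)$ by localization: it is the sum, over the fixed points of $T\times\C^\times$, of the restriction of $\xi$ times the equivariant multiplicity of $c$. This integral is compatible with proper pushforward \cite[sect.~4]{Br}.

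Let $\lambda$ be a dominant weight of $L_\mu$. In \cite{ZJ}, $\Psi_\alpha$ is the multidegree of $\Z_{0,\alpha}$ in the upper triangular part of the Mirkovi\'c--Vybornov slice \cite{MV}. This is a vector space with weights $z_i-z_j+r\hbar$, for $i<j$ and $r\in D_{m_im_j}$, where
\[
D_{ab}=\Big\{\tfrac{|a-b|}2+1,\ \tfrac{|a-b|}2+2,\ \ldots,\ \tfrac{a+b}2\Big\}.
\]
The slice therefore enters only through a scalar:
\begin{equation}\label{eq:mdeg}
\Psi_\alpha=\Delta\int_{[\Z_{0,\alpha}]}1,\qquad
\Delta=\prod_{i<j}\ \prod_{r\in D_{m_im_j}}(z_i-z_j+r\hbar).
\end{equation}

\subsection{Representation-theoretic interpretation}\label{sec:RT}
For $0\le n\le N$, let $H_n(v)$ be the complex span of the components of $\Z$ for the framing $\ell_1\oplus\cdots\oplus\ell_n$, that is, its top Borel--Moore homology. Put $H_n=\bigoplus_vH_n(v)$, so that $H_0=\C[\mathrm{pt}]$. There are two operations on these spaces.
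\begin{itemize}
\item \emph{The Thom map} $\theta:H_{n-1}(v)\to H_n(v)$. Let $a=m_n$, and let $\mathcal N\subset\M(v,w)$ be the closed subset where the $\ell_n$-component of $\jj$ vanishes. On it, neither the moment map nor stability involves $\ii|_{\ell_n}$. So $\mathcal N$ is the total space of the bundle $\Hom(\ell_n,qV_a)$ over $\M(v,w-\delta_a)$. The map $\theta$ sends a cycle to its preimage in $\mathcal N$.

\item \emph{The Hecke operators} $f_a:H_n(v)\to H_n(v+\delta_a)$. Let $\mathfrak P\subset\M(v,w)\times\M(v+\delta_a,w)$ consist of the pairs $V\subset V'$ in which the first representation is the restriction of the second (in particular $\ii'(W)\subset V$). It is smooth and half-dimensional \cite[Thm.~5.7]{N1}, and its projections $\pi,\pi'$ to the two factors are proper. Set $f_a=(-1)^{w_a+v_{a-1}}\pi'_*\pi^*$.
\end{itemize}

Write $x_\nu$ for the highest weight vector of $L_\nu$, and $\LL_n=L_{\omega_{m_1}}\otimes\cdots\otimes L_{\omega_{m_n}}$. The natural isomorphisms $\eta:\LL_n\to H_n$ are those for which
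\begin{equation}\label{eq:eta}
\eta(1)=[\mathrm{pt}],\qquad \eta(x\otimes x_{\omega_{m_n}})=\theta\,\eta(x),\qquad \eta(f_ax)=f_a\,\eta(x).
\end{equation}
These rules determine $\eta$. Indeed $x\otimes f_ax'=f_a(x\otimes x')-f_ax\otimes x'$, so that
\begin{equation}\label{eq:gen}
\LL_{n-1}\otimes x_{\omega_{m_n}}\ \text{ generates }\ \LL_n\ \text{ under the } f_a.
\end{equation}
This is Nakajima's identification \cite[sect.~5, Thm.~5.9]{N2}, applied one factor at a time. Signs vary in the literature; rescaling each $H_n(v)$ by a sign only changes the vector $\Psi$ below by an overall sign. Since \cite[Thm.~5.9]{N2} is stated for two factors, we check in sect.~\ref{sec:eta} that \eqref{eq:eta} defines an isomorphism for all $n$, with our signs.

Now let $\lambda$ be a dominant weight of $L_\mu$. View $\Hom_{SL(k)}(L_\lambda,\LL_N)$ as the space of highest weight vectors $x\in\LL_N$ of weight $\lambda$. Its natural isomorphism with the top homology of $\Z_0$ is $x\mapsto p_*\eta(x)$. Its dual is
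\[
\mathcal H=(\LL_N^*\otimes L_\lambda)^{SL(k)}=\Hom_{SL(k)}(\LL_N,L_\lambda).
\]
Following \cite{ZJ}, put $\Psi=\sum_\alpha\Psi_\alpha u^\alpha$, where $(u^\alpha)$ is the basis of $\mathcal H$ dual to the $[\Z_{0,\alpha}]$. By \eqref{eq:mdeg} and the properness of $p$, this says that for every such $x$,
\begin{equation}\label{eq:Psi}
\Psi(x)=\Big(\Delta\int_{\eta(x)}1\Big)\,x_\lambda .
\end{equation}

\section{Vertex Operators}\label{sec:VO}
From now on $\hbar$ is an arbitrary positive number. We write $[u^{-1}]$ for the coefficient of $u^{-1}$ in the expansion at $u=\infty$; it is unchanged by translations of $u$.

\subsection{Bosonization}\label{sec:bos}
Let $w$ be the dimension vector of $\ell_1\oplus\cdots\oplus\ell_n$. Consider the Fock space
\[
\BB_n=\bigoplus_{v\in\mathbb Z^{k-1}}\C[t_{a,r}:r\ge1]\ \ket{-\lambda(v,w)} .
\]
Set $t_{a,0}=(\lambda,\alpha_a)$ on each summand. A vector of $\BB_n$ is then a function of all the $t_{a,r}$, $r\ge0$, with finite support in the discrete variables $t_{a,0}$. The vacuum $\bra0$ is the linear form on $\BB_0$ which sets all $t_{a,r}$, $r\geq0$, to zero.

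We think of the $t_{a,r}$ as the power sums $\sum_{y\in C_a}y^r$ of the Chern roots of the virtual bundle
\begin{equation}\label{eq:C}
C_a=W_a+V_{a-1}+V_{a+1}-(q+q^{-1})V_a,
\end{equation}
whose rank is $(\lambda,\alpha_a)$. In this way each $\xi\in\BB_n$ defines a tautological class on every $\M(v,w)$, and $\int_c\xi$ makes sense for $c\in H_n$. The vector $\ket{-\lambda(v,w)}$ gives the class $1$ on $\M(v,w)$.

Let $Y_a(z)$ be the substitution $t_{a,r}\mapsto t_{a,r}+z^r$, $r\ge0$, which adds a root $z$ to $C_a$. Then $Y_{m_n}(z)$ maps $\BB_n$ to $\BB_{n-1}$ and preserves $v$. Define
\[
P_a(u)=\prod_{y\in C_a}(u-y)=u^{t_{a,0}}\exp\Big(-\sum_{r\ge1}\frac{t_{a,r}}{r\,u^r}\Big),\qquad
A_a(u)=\frac{Y_a(u+\frac\hbar2)\,Y_a(u-\frac\hbar2)}{Y_{a-1}(u)\,Y_{a+1}(u)} .
\]
The substitution $A_a(u)$ acts on $\BB_n$ and lowers $v_a$ by one. As operators,
\begin{equation}\label{eq:YP}
Y_a(z)P_b(u)=(u-z)^{\delta_{ab}}P_b(u)Y_a(z).
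\end{equation}
The level 1 action of the centrally extended Yangian double $\DY$ is given by
\begin{equation}\label{eq:cur}
\begin{aligned}
E_a(u)&=(-1)^{v_{a+1}}P_a(u)\,A_a(u-\tfrac\hbar2),
&H^+_a(u)&=P_a(u)\,P_a(u-\hbar)^{-1},\\
F_a(u)&=(-1)^{v_{a+1}}P_a(u-\tfrac\hbar2)^{-1}A_a(u)^{-1},\qquad
&H^-_a(u)&=A_a(u-\tfrac\hbar2)\,A_a(u+\tfrac\hbar2)^{-1}.
\end{aligned}
\end{equation}
This is the bosonization of \cite{Kh,KLP,Io}, transposed so that kets sit at $u=\infty$.\footnote{Precisely, $E_a(u)$, $F_a(u)$ and $H^\pm_a(u\pm\hbar/4)$ satisfy the relations of \cite[sect.~3.3]{Io} with the parameters $(\hbar,c)$ there replaced by $(-\hbar,-1)$. The sign of $\hbar$ is that of \cite{ZJ}. The sign of $c$ reflects that the level is measured at $\infty$ rather than at $0$.} Up to rescaling the summands by signs, $\BB_n$ depends only on $\mu$ modulo the root lattice.

The modes $e_a=[u^{-1}]E_a(u)$ and $f_a=[u^{-1}]F_a(u)$ generate $\slk$, and the summand containing $\ket\nu$ has weight $\nu$. We need two observations about them.

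First, $\bra0E_a(u)\xi$ and $\bra0F_a(u)\xi$ are polynomials in $u$, so that
\begin{equation}\label{eq:vac}
\bra0e_a=\bra0f_a=0 .
\end{equation}

Second, put $\deg t_{a,r}=r$ and $\deg\ket\nu=(\nu,\nu)/2$. Counting powers of $u$ in \eqref{eq:cur} shows that $e_a$ and $f_a$ do not raise the degree. Hence $\BB_n$ is a sum of finite-dimensional $\slk$-modules. For $\lambda$ dominant and $\lambda^*=-w_0\lambda$, the same bound shows that $\ket{\lambda^*}$ is killed by the $e_a$, and that the copy of $L_\lambda^*$ which it generates has lowest weight vector $\ket{-\lambda}$. The associated invariant tensor is
\begin{equation}\label{eq:ket}
\ket{L_\lambda}=x_\lambda\otimes\ket{-\lambda}+\cdots\ \in L_\lambda\otimes\BB_N ,
\end{equation}
where the omitted terms involve the other weight spaces of $L_\lambda$.

\subsection{Yangian Vertex Operators}
Let $a=m_n$, and let $L_{\omega_a}(z)$ be the evaluation module. The vector $x_{\omega_a}$ is killed by all $E_b(u)$, and $H^+_b(u)$ acts on it by $\big(\frac{u-z-\hbar/2}{u-z+\hbar/2}\big)^{\delta_{ab}}$. A (dual, type I) VO is a nonzero intertwiner
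\[
\Phi_{\omega_a}(z):\BB_n\otimes L_{\omega_a}(z)\to\BB_{n-1},
\]
whose values are Laurent series in $z^{-1}$, times a fixed power of $-z$. Its \emph{highest component} is $\phi_a(z)=\Phi_{\omega_a}(z)(\,\cdot\otimes x_{\omega_a})$.

The coproduct formulae of \cite[sect.~3.3]{Io} say that $\slk$ is primitive, and that on vectors $\xi\otimes x_{\omega_a}$ the currents $E_b(u)$ and $H^+_b(u)$ act as $E_b(u)\otimes1$ and $H^+_b(u)\otimes H^+_b(u-\hbar/2)$. Every VO therefore has the following properties, and we use no others:
\begin{itemize}
\item[(i)] $\Phi_{\omega_a}(z)$ is $\slk$-equivariant;
\item[(ii)] $E_b(u)\phi_a(z)=\phi_a(z)E_b(u)$;
\item[(iii)] $H_b^+(u)\phi_a(z)=\big(\frac{u-z-\hbar}{u-z}\big)^{\delta_{ab}}\phi_a(z)H^+_b(u)$.
\end{itemize}

To solve these conditions, let $G(s)=(k\hbar)^{s/k\hbar}\,\Gamma(s/k\hbar)$, so that $G(s+k\hbar)=sG(s)$, and put
\[
\gamma_{ab}(s)=\prod_{r\in D_{ab}}\frac{G(s+(k+1-r)\hbar)}{G(s+r\hbar)} .
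\]
These functions satisfy
\begin{equation}\label{eq:gamma}
\frac{\gamma_{ab}(s+\frac\hbar2)\,\gamma_{ab}(s-\frac\hbar2)}{\gamma_{a,b-1}(s)\,\gamma_{a,b+1}(s)}=\big(s+\tfrac\hbar2\big)^{\delta_{ab}} .
\end{equation}
Indeed, let $S$ be the shift $s\mapsto s+\hbar/2$, let $[l]=S^{l-1}+S^{l-3}+\cdots+S^{1-l}$, and let $M_{ab}=[\min(a,b)]\,[k-\max(a,b)]$. Then
\[
\log\gamma_{ab}=S^{k+1}(S-S^{-1})M_{ab}\log G,\qquad [2]M_{ab}-M_{a,b-1}-M_{a,b+1}=\delta_{ab}[k].
\]
So the logarithm of the left side of \eqref{eq:gamma} is $\delta_{ab}\,S(S^{2k}-1)\log G=\delta_{ab}\log(s+\hbar/2)$.

By Stirling's formula, $\gamma_{ab}(y-z)$ has an expansion $(-z)^{(\omega_a,\omega_b)}\exp\sum_{l\ge1}R_l(y)z^{-l}$ as $z\to-\infty$, where the $R_l$ are polynomials. Hence
\begin{equation}\label{eq:g}
g_a(z)=\prod_b\prod_{y\in C_b}\gamma_{ab}(y-z)
\end{equation}
is, for each $v$, a power of $-z$ times an invertible series in $z^{-1}$ with coefficients in $\C[t_{b,r}]$.

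\begin{proposition}\label{prop:VO}
Conditions {\rm(i)--(iii)} have a nonzero solution, unique up to a scalar function of $z$. Its highest component is $\phi_a(z)=g_a(z)Y_a(z)$.
\end{proposition}

\begin{proof}
Write $\phi_a(z)=g\,Y_a(z)$ for an unknown operator $g$. By \eqref{eq:YP}, (iii) says that $g$ commutes with all $H_b^+(u)$. The coefficient of $u^{-r-1}$ in $\log H^+_b(u)$ is $\hbar\,t_{b,r}$ plus a combination of the $t_{b,r'}$ with $r'<r$. So (iii) says that $g$ is multiplication by a function of the $t_{b,r}$. By \eqref{eq:YP} again, (ii) then says that the substitution $A_b(u)$ multiplies this function by $(u-z+\hbar/2)^{\delta_{ab}}$. By \eqref{eq:gamma}, $g_a(z)$ has this property.

For any other solution $g$, the ratio $g/g_a(z)$ is invariant under all $A_b(u)$. The substitution $A_b(u)A_b(0)^{-1}$ preserves $v$, and for $r\ge1$ it translates $t_{b',r}$ by $(\alpha_b,\alpha_{b'})u^r$ plus lower powers of $u$. Since the Cartan matrix is invertible, these translations span all directions in any finite set of variables. A polynomial invariant under them is constant. So the ratio depends only on $v$ and $z$, and invariance under the $A_b(0)$ removes the dependence on $v$.

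Finally, each coefficient of $g_a(z)Y_a(z)$ has weight $\omega_a$ and commutes with the $e_b$. Restricted to a finite-dimensional submodule, it is zero or a highest weight vector in a finite-dimensional module of linear maps. It therefore extends uniquely to an operator satisfying~(i).
\end{proof}

We normalize the VOs by this formula. Another normalization would only change the scalar $\kappa$ below.

\subsection{Correlators of Yangian Vertex Operators}
A product of VOs is a formal series in the region $|z_1|\ll\cdots\ll|z_N|$. As in \cite{KLP}, we identify a ratio of Gamma functions with its Stirling series.

\begin{theorem}[{\cite[Thm.~1]{ZJ}}]\label{thm:main}
For every sequence $m$ and every dominant weight $\lambda$ of $L_\mu$,
\begin{equation}\label{eq:main}
\Psi(z_1,\ldots,z_N)=\frac1{\kappa(z_1,\ldots,z_N)}\,
\bra0\Phi_{\omega_{m_1}}(z_1)\cdots\Phi_{\omega_{m_N}}(z_N)\ket{L_\lambda},
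\end{equation}
where $\kappa$ is the meromorphic scalar function
\[
\kappa=\prod_{i<j}\ \prod_{r\in D_{m_im_j}}\frac{G(z_i-z_j+(k+1-r)\hbar)}{G(z_i-z_j+(k+r)\hbar)} .
\]
\end{theorem}

When all $m_i=1$, this is the function $\kappa$ of \cite{ZJ} up to a constant.

To allow an induction, we prove a formula for an arbitrary ket. For $x\in\LL_n$ and $\xi\in\BB_n$, put
\[
\mathcal G_n(x,\xi)=\bra0\Phi_{\omega_{m_1}}(z_1)\cdots\Phi_{\omega_{m_n}}(z_n)\ket\xi\,(x),\qquad
K_n=\prod_{i<j\le n}\gamma_{m_im_j}(z_i-z_j),
\]
where the $i$th VO is applied to the $i$th factor of $x$.

\begin{proposition}\label{prop:key}
For all $x\in\LL_n$ and $\xi\in\BB_n$,
\begin{equation}\label{eq:key}
\mathcal G_n(x,\xi)=K_n\int_{\eta(x)}\xi .
\end{equation}
\end{proposition}

The theorem is the case $n=N$, $\xi=\ket{-\lambda}$. Indeed, by (i) and \eqref{eq:vac} the correlator in \eqref{eq:main} takes values in $\mathcal H$. By \eqref{eq:ket} and \eqref{eq:key}, it sends a highest weight vector $x$ of weight $\lambda$ to $\big(K_N\int_{\eta(x)}1\big)x_\lambda$. By \eqref{eq:Psi} this is $(K_N/\Delta)\Psi(x)$, and $K_N/\Delta=\kappa$.

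We prove Prop.~\ref{prop:key} by induction on $n$. For $n=0$, both sides evaluate $\xi$ at $C_a=0$. For $n>0$, consider the subspace of those $x\in\LL_n$ for which \eqref{eq:key} holds for all $\xi$. By \eqref{eq:gen}, it suffices to show that it contains $\LL_{n-1}\otimes x_{\omega_{m_n}}$ and that it is stable under the $f_a$. These are the two steps below.

\subsubsection{Adding a line to the framing}\label{sec:thom}
Let $a=m_n$, let $x\in\LL_{n-1}$ be a weight vector, and let $c=\eta(x)$. On the vector bundle $\mathcal N$, the $C_b$ are pulled back from the base, except that $C_a$ gains the root $z_n$. The fixed points of $\mathcal N$ lie on the zero section, and the fibre has weights $y-z_n+\hbar/2$ for $y\in V_a$. Therefore
\[
\int_{\theta c}\xi=\int_c\frac{Y_a(z_n)\xi}{\prod_{y\in V_a}(y-z_n+\hbar/2)} .
\]
Now insert \eqref{eq:C} in \eqref{eq:g}, and apply \eqref{eq:gamma} to each Chern root of each $V_b$. On the base of $\mathcal N$ this gives
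\[
g_a(z_n)=\frac{\prod_{i<n}\gamma_{am_i}(z_i-z_n)}{\prod_{y\in V_a}(y-z_n+\hbar/2)},
\]
whose numerator is $K_n/K_{n-1}$. The integral over $c$ is a finite sum whose coefficients do not involve $z_n$, so it commutes with expansion in $z_n^{-1}$. Applying the induction hypothesis to each coefficient of $\phi_a(z_n)\xi$, we get
\[
\mathcal G_n(x\otimes x_{\omega_a},\xi)=\mathcal G_{n-1}(x,\phi_a(z_n)\xi)
=K_{n-1}\int_c g_a(z_n)Y_a(z_n)\xi=K_n\int_{\theta c}\xi .
\]
By \eqref{eq:eta}, this is \eqref{eq:key} for $x\otimes x_{\omega_a}$.

\subsubsection{Adding a dimension at a vertex}\label{sec:hecke}
Now let $a$ be arbitrary. By (i) and \eqref{eq:vac}, $\mathcal G_n(f_ax,\xi)=-\mathcal G_n(x,f_a\xi)$. So it remains to show that
\begin{equation}\label{eq:hecke}
\int_{f_ac}\xi=-\int_cf_a\xi,\qquad c\in H_n(v).
\end{equation}

Let $V'=V\oplus\C$, the new line being at vertex $a$. To extend a stable representation from $V$ to $V'$, one chooses the image under $\sigma'_a$ of the new basis vector. The moment map condition says that this image lies in $\ker\tau_a$. An invariant graded subspace of $\ker\jj'$ meets $V$ trivially, so it is zero or a line in $\ker\sigma_a'$. Hence stability says that the image lies outside $\sigma_a(V_a)$. Thus $\mathfrak P$ is the zero locus, in the bundle $\mathbb P(Q)$ of lines in $Q=U_a/q^{-1}V_a$, of the section of $\Hom(\mathcal O(-1),qV_a)$ given by $\tau_a$.

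This section is transverse, by the usual argument \cite[sect.~5]{N1}. On the space of all maps $(\B',\ii',\jj')$ with $\B'(V')\subset V$ and $\ii'(W)\subset V$, the moment map takes values in $\bigoplus_b\Hom(V'_b,V_b)$. Its components are the moment map of $V$ and our section. Suppose that $\chi\in\bigoplus_b\Hom(V_b,V'_b)$ is orthogonal to the image of its differential for the trace pairing. Varying $\ii'$ gives $\jj'\chi=0$, and varying $\B'$ gives $\B'\chi=\chi\B$. At a stable point this forces $\chi=0$, so the differential is onto.

Let $u=c_1(V'/V)$ and $s=c_1(\mathcal O(-1))=u-\hbar/2$. By \eqref{eq:C}, $\pi'^*\xi=\pi^*(A_a(u)^{-1}\xi)$. The class of $\mathfrak P$ in $\mathbb P(Q)$ is $\prod_{y\in qV_a}(y-s)$. For a polynomial $R$ with coefficients pulled back from $\M(v,w)$, the projective bundle formula gives
\[
\pi_*R(s)=(-1)^{\rk Q-1}[s^{-1}]\,R(s)\frac{\prod_{y\in qV_a}(y-s)}{\prod_{y\in Q}(s-y)}
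=-(-1)^{\rk U_a}[s^{-1}]\frac{R(s)}{P_a(s)},
\]
because $C_a=Q-qV_a$. Since $\rk U_a=w_a+v_{a-1}+v_{a+1}$, the projection formula yields
\[
\int_{f_ac}\xi=(-1)^{w_a+v_{a-1}}\int_c\pi_*\pi'^*\xi
=-\int_c[u^{-1}]\,(-1)^{v_{a+1}}P_a(u-\tfrac\hbar2)^{-1}A_a(u)^{-1}\xi .
\]
By \eqref{eq:cur} the last integrand is $f_a\xi$. This proves \eqref{eq:hecke}, and with it Prop.~\ref{prop:key} and Thm.~\ref{thm:main}.\qed

\subsection{Two remarks on the statement}
The proof is complete. These remarks concern the definitions of the two sides of \eqref{eq:main}.

\subsubsection{The natural isomorphism}\label{sec:eta}
The computation above also shows that \eqref{eq:eta} defines an isomorphism. Without assuming that $\eta$ exists, sects.~\ref{sec:thom} and \ref{sec:hecke} prove that $\mathcal G_n(x,\xi)=K_n\int_c\xi$ whenever the vector $x$ and the cycle $c$ are produced by the same sequence of operations, or by the same linear combination of such sequences.

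If $x=0$, all tautological integrals over $c$ vanish. At the fixed point $(\nu_1,\ldots,\nu_n)$, the class $t_{a,1}$ equals $\sum_i(\nu_i,\alpha_a)z_i$ plus a multiple of $\hbar$, so these classes separate the fixed points. Hence all equivariant multiplicities of $c$ vanish. Those of the closures of the attracting cells form a triangular matrix with nonzero diagonal, so $c=0$. Thus $\eta$ is well defined.

If $c=0$, then $\mathcal G_n(x,\cdot)=0$. The coefficients of this series are polynomial in $\hbar$, so we may set $\hbar=0$. The component of weight $\nu$ of a VO is then the Frenkel--Kac operator \cite{FK}: an invertible function times the substitution $t_{a,r}\mapsto t_{a,r}+(\nu,\alpha_a)z^r$. So $\mathcal G_n$ sends the standard basis of $\LL_n$ to nonzero multiples of evaluations at distinct points. These are linearly independent, so $x=0$. Thus $\eta$ is injective, and it is bijective because $\dim\LL_n=\dim H_n$ by sect.~\ref{sec:tp}.

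\subsubsection{The position of $L_\lambda$}\label{sec:conv}
In \cite{Kh,KLP,Io} kets sit at $u=0$. Their modules are dual to the $\BB_n$, and their currents and VOs are, up to shifts and signs, the transposes of ours. In those modules, and with the sign of $\hbar$ used there, Thm.~\ref{thm:main} reads
\[
\Psi=\pm\kappa^{-1}\bra{L_\lambda}\Phi_{\omega_{m_N}}(z_N)\cdots\Phi_{\omega_{m_1}}(z_1)\ket0 .
\]
Dualizing $V$ and $W$ reverses the order of the $\ell_i$, the signs of the $z_i$, and the stability condition (which is left unspecified in \cite{ZJ}). By homogeneity, one gets the same formula for the opposite stability condition, with the VOs in the order $1,\ldots,N$ and with $\hbar\to-\hbar$. For $\lambda=0$ this is \eqref{eq:main} with kets at the origin.

For $\lambda\ne0$, one cannot in general move $L_\lambda$ to the origin. Take $k=2$, $N=3$, $\lambda=\omega_1$ and $\hbar\to0$. With the ket $\ket{\omega_1}$ at the origin, the entries of the correlator are
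\[
\pm\prod_{i<j}(z_i-z_j)^{\epsilon_i\epsilon_j/2}\prod_iz_i^{\epsilon_i/2},
\]
where $(\epsilon_1,\epsilon_2,\epsilon_3)$ is a permutation of $(1,-1,-1)$. Up to signs and a common factor, these are $z_1(z_2-z_3)$, $z_2(z_1-z_3)$ and $z_3(z_1-z_2)$. Their ratios are not translation invariant, whereas $\Psi$ is. The correlator actually used in \cite{ZJ} contains no such powers of the $z_i$, in agreement with the convention adopted here.

\section{Conclusion}
Formula \eqref{eq:main} holds because the Fock space is a space of tautological classes, on which the highest component of a VO is adjoint, up to a scalar, to the Thom map, and $-f_a$ is adjoint to the Hecke operator. The two integrations in sects.~\ref{sec:thom} and \ref{sec:hecke} hardly use the shape of the quiver, and both have counterparts in $K$-theory. We therefore expect the argument to extend to minuscule weights in types D and E, and to quantum affine algebras. We have not carried this out.

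\appendix
\section{A simple example}\label{app:ex}
Take $k=2$, $N=3$ and $v=1$. Then $\M=T^*\mathbb P^2$, and $\Z_0$ consists of the strictly upper triangular $3\times3$ matrices $X$ with $X_{12}X_{23}=0$. For $r=1,2,3$, let
\[
x^{(r)}=f_1(x_{\omega_1}^{\otimes r})\otimes x_{\omega_1}^{\otimes(3-r)} .
\]
By \eqref{eq:eta}, $\eta(x^{(r)})$ is $(-1)^r$ times the conormal bundle of $\mathbb P^{r-1}\subset\mathbb P^2$. On the VO side, \eqref{eq:cur} and Prop.~\ref{prop:VO} give
\[
\frac{\mathcal G_3(x^{(r)},\ket{-\omega_1})}{\kappa}
=-\Delta\oint\frac{du}{2\pi\sqrt{-1}}\ \prod_{i\le r}\frac1{u-z_i-\hbar/2}\ \prod_{j>r}\frac1{u-z_j+\hbar/2},
\]
where $\Delta=\prod_{i<j}(\hbar+z_i-z_j)$ and the contour surrounds the poles of the first product only. The three values are
\[
-(\hbar+z_2-z_3),\qquad \hbar+z_1-z_2,\qquad 0 .
\]
Up to the sign $(-1)^r$, the first two are the multidegrees of $\{X_{23}=0\}$ and $\{X_{12}=0\}$, the images under $p$ of the first two conormal bundles. The third vanishes because $p$ contracts $\mathbb P^2$. Successive differences give the entries in the standard basis,
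\[
-(\hbar+z_2-z_3),\qquad 2\hbar+z_1-z_3,\qquad -(\hbar+z_1-z_2),
\]
which form the vector $-I_{(2,1)}$ of \cite[sect.~3]{RTVZ}.

Higher fundamental weights are treated in the same way. In the example of \cite[app.~A]{ZJ}, one has $k=4$, $m=(2,2,2,2)$ and $v=(2,4,2)$. For the framing $\ell_1\oplus\ell_2$ and the same $v$, the quiver variety is a point, at which $V_2$ has weights $z_i+\hbar/2$ and $z_i+3\hbar/2$ for $i=1,2$. Applying $\theta$ twice gives
\[
\Delta\int_{\theta^2[\mathrm{pt}]}1=\prod_{r=1}^2(r\hbar+z_1-z_2)(r\hbar+z_3-z_4),
\]
the first of the three multidegrees listed there.

\end{document}
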